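# Heading Locking and Counter-Rotation in Cold Hamiltonian Flocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A droplet of particles whose spins are coupled to their velocities can move collectively while conserving energy. Its heading has been modelled by an Ornstein–Uhlenbeck process, and its displacement correlations have been attributed to a rigid counter-rotation. I derive the motion of crystalline droplets from Hamilton's equations, in the limit of low temperature at any fixed size. The heading obeys a pendulum equation whose potential is generated by the vibrations. With positive probability it locks to the lattice and the droplet flies ballistically. The counter-rotation involves a moment of inertia enlarged by the spins. It outweighs the vibrations at lags that grow at least linearly with the particle number, and both correlation functions then follow explicitly. For a disk they coincide and are monotonic. An exact sum rule bounds the rotational memory at all temperatures.

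---

Collective motion is usually studied in driven systems, following Vicsek *et al.* and Toner and Tu [1]. A central observation is that the velocity and speed fluctuations of starlings are correlated across the whole flock [2]. This has been explained by Goldstone modes and by a marginal control of the speed [2,3].

Bore *et al.* showed that a conservative system can also move collectively if spins are coupled to velocities [4], provided it is not too large [5]. Casiulis, Tarzia, Cugliandolo and Dauchot found bird-like correlations in simulated droplets of this model [6]. They traced them to a rigid rotation that compensates the turning of the magnetization, and they fitted the heading with an angular-velocity Ornstein–Uhlenbeck particle (AVOUP). That description assumes a noise term and a constant memory time, and it does not predict the amplitude of the rotation. Its relevance to birds was debated [7,8]. Recent work has treated overdamped phase separation [9] and single-particle Langevin dynamics [10]. To my knowledge, the dynamics of the isolated droplet have not been derived.

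In this Letter, I derive them at low temperature, with no assumption of noise or ergodicity. The derivation proves the rotation mechanism of Ref. [6] and fixes its amplitude. It also shows that three ingredients must change in this limit: the heading dynamics, the counter-rotation law and the speed correlation. Proofs are in the Supplementary Information (SI).

The Hamiltonian is that of Ref. [6],

$$\mathcal H=\sum_i\Big(\frac{\mathbf p_i^2}{2}+\frac{\omega_i^2}{2}-K\,\mathbf p_i\cdot\mathbf s_i\Big)+\sum_{i<k}\big[U(r_{ik})-J(r_{ik})\,\mathbf s_i\cdot\mathbf s_k\big].\tag{1}$$

Here $\mathbf s_i=(\cos\theta_i,\sin\theta_i)$, $\omega_i=\dot\theta_i$ and $\mathbf p_i=\dot{\mathbf r}_i+K\mathbf s_i$. The potentials are $U=4(1-r)^4$ and $J=(1-r)^2$ for $r<1$, and vanish beyond. The $N$ particles move in the plane. The conserved momenta $\mathbf P=\sum\mathbf p_i$ and $L=S+\sum\mathbf r_i\times\mathbf p_i$, where $S=\sum\omega_i$, are set to zero. The center of mass then obeys $\dot{\mathbf r}_G=-K\mathbf m$, with $\mathbf m=N^{-1}\sum\mathbf s_i$.

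Call a *patch* a connected set of $N\ge4$ sites of the triangular lattice of spacing $d=1-8^{-1/2}$, in which the occupied neighbors of each site are consecutive and at least two in number. Hexagons and large disks are patches. Let $\mathbf a_i$ be the sites, with $\sum\mathbf a_i=0$, and let $I=\sum\mathbf a_i^2$. Let $D$ be the elastic stiffness matrix, $\Lambda$ the graph Laplacian times $J(d)=1/8$, and $\lambda$ the smallest nonzero eigenvalue of $\Lambda$. I assume

$$0<K^2<\lambda .\tag{2}$$

This makes the aligned patch a stable state, and is the droplet analogue of the size limit of Ref. [5]. Initial conditions are drawn from the Gibbs weight $e^{-\mathcal H/T}$ at $\mathbf P=0$, $L=0$, restricted to the energy well of the patch.

Two angles are slow: the orientation $\varphi$ of the lattice and the mean spin angle $\theta$. Put $\psi=\theta-\varphi$, $\mathbf e=(\cos\psi,\sin\psi)$ and $\mathbf n=\mathbf e^\perp$, where $\perp$ is a rotation by $\pi/2$. At fixed $\psi$, displacements $\mathbf X_i$ and spin deviations $\eta_i$ of zero mean obey the linear equations

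$$\ddot{\mathbf X}_i+K\dot\eta_i\,\mathbf n=-(D\mathbf X)_i,\qquad \ddot\eta_i=K\,\mathbf n\cdot\dot{\mathbf X}_i-(A\eta)_i,\qquad A=\Lambda-K^2 .\tag{3}$$

These have $3N-4$ positive frequencies $\nu_\alpha(\psi)$, labelled so as to be analytic in $\psi$. With $b_i=\mathbf a_i\cdot\mathbf e$, define

$$I_K(\psi)=I+K^2\,b\cdot A^{-1}b,\qquad \mu(\psi)=\frac1N+\frac1{I_K(\psi)} .\tag{4}$$

**Result 1.** *Let $\epsilon=\sqrt T$ and $\tilde t=\epsilon t$. As $T\to0$, the process $(\theta,\varphi,S/\epsilon)$ converges in distribution, uniformly on bounded intervals of $\tilde t$, to $(\theta,\varphi,\sigma)$. The pair $(\psi,\sigma)$ follows the Hamiltonian*

$$H_{\rm eff}=\tfrac12\mu(\psi)\sigma^2+W(\psi),\qquad W(\psi)=\sum_\alpha j_\alpha\nu_\alpha(\psi),\tag{5}$$

*with constant actions $j_\alpha$, and*

$$\frac{d\theta}{d\tilde t}=\frac\sigma N,\qquad \frac{d\varphi}{d\tilde t}=-\frac{\sigma}{I_K(\psi)},\qquad \frac{d(\epsilon\mathbf r_G)}{d\tilde t}=-K(\cos\theta,\sin\theta).\tag{6}$$

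*The initial angle $\psi_0$ has density proportional to $(N+I_K)^{-1/2}$. Given $\psi_0$, the variables $\sigma_0$ and $j_\alpha\nu_\alpha(\psi_0)$ are independent. The first is a centered Gaussian of variance $1/\mu$, and the others are exponential with mean 1.*

There is no fitted parameter. Potentials made of actions times frequencies are classical in the theory of stiff constraints [11], and the proof uses averaging through resonances [12]. The new content is their application to Eq. (1) and its consequences.

The first consequence is the counter-rotation law

$$N\,d\theta+I_K(\psi)\,d\varphi=0,\tag{7}$$

which replaces the law with $I$ in place of $I_K$ [6]. A rotating droplet twists its spin field, and the twist carries angular momentum. The correction is of relative order one when $K^2$ is comparable to $\lambda$. For a disk of radius $R$, the continuum approximation $\Lambda\to-c_s^2\nabla^2$, with $c_s^2=3d^2/16$, gives

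$$\frac{I_K}{I}\simeq\frac12+\frac{2\,\mathsf J_2(z)}{z^2\,\mathsf J_1'(z)},\qquad z=\frac{KR}{c_s},\tag{8}$$

where the $\mathsf J_n$ are Bessel functions. This is about $1.12$ for the values $N=512$, $K=0.03$ used in Ref. [6], and it diverges at the stability limit $z\simeq1.84$.

The potential $W$ matters only if the frequencies depend on the heading. One might expect a hexagonal droplet to be too symmetric for this, but the dependence is always present.

**Result 2.** *For every patch and every $K$ satisfying Eq. (2), $W$ is periodic and almost surely not constant. In the limit dynamics, the heading is locked, meaning that $\theta$ and $\varphi$ are periodic in time, with probability*

$$P_{\rm lock}=\Big\langle\operatorname{erf}\sqrt{\max W-W(\psi_0)}\Big\rangle\in(0,1).\tag{9}$$

*With positive probability the droplet is locked and has a nonzero mean velocity. In an unlocked droplet, $\theta$ and $\varphi$ wind forever in opposite directions.*

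Unlocked droplets trace rosettes, which are bounded unless the angle turned per period is a multiple of $2\pi$. The locked ones make the mean square displacement of the center of mass grow as $\tilde t^{\,2}$. The angular velocity is almost surely smooth, periodic and not constant. An AVOUP has a rough angular velocity at finite memory and a constant one at infinite memory, so it is not the low-temperature limit of any patch.

A single particle with $\mathbf P\neq0$ also behaves as a pendulum, because $\mathbf P$ acts as a field on its spin [4,10]. Here $\mathbf P=0$, and the restoring torque comes from the thermal vibrations.

I now turn to the displacements $\mathbf u_i=\mathbf r_i(\tau)-\mathbf r_i(0)$ over a lag $\tau$, with mean $\mathbf u_G$ and fluctuations $\mathbf u_i^\star=\mathbf u_i-\mathbf u_G$. As in Refs. [2,6], $C_d(r)$ averages $\mathbf u_i^\star\cdot\mathbf u_k^\star$ over the pairs in a distance bin $r$. The speed correlation $C_{sp}(r)$ does the same for $|\mathbf u_i|-N^{-1}\sum|\mathbf u_k|$. Both are normalized by the terms $i=k$, and bin edges avoid lattice distances. Let $G(r)$ be the average of the matrix $\mathbf a_i\mathbf a_k^{\mathsf T}$ over ordered pairs in the bin, and $G(0)$ its average over $i=k$.

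**Result 3.** *(a) Let $T\to0$ and $\tau\to\infty$, with $\epsilon\tau$ tending to a finite limit, possibly zero. Then, up to errors that vanish in probability,*

$$C_d(r)=\frac{\operatorname{tr}G(r)}{\operatorname{tr}G(0)},\qquad C_{sp}(r)=\frac{\mathbf k\cdot G(r)\mathbf k}{\mathbf k\cdot G(0)\mathbf k}.\tag{10}$$

*Here $\mathbf k$ is a random unit vector, equal to $\mathbf n(\psi_0)$ if $\epsilon\tau\to0$.*

*(b) At fixed $\tau$, in the initial frame of the lattice, $\mathbf u_i^\star/\epsilon$ converges in distribution to*

$$\tau\,\Omega\,\mathbf a_i^\perp+\boldsymbol\xi_i(\tau)-\boldsymbol\xi_i(0),\qquad \langle\Omega^2\rangle=\frac{N}{I_K(N+I_K)} .\tag{11}$$

*Given $\psi_0$, the rate $\Omega$ is a centered Gaussian, and $\boldsymbol\xi$ is an independent stationary Gaussian vibration. The mean square of the rotation reaches the lag-averaged mean square of the vibrational term at a lag $\tau_*$ with*

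$$\tau_*\ \ge\ 0.138\,N-O(1).\tag{12}$$

A small rotation is therefore not sufficient to set the correlations. For a compact droplet, the lag must be much longer than the sound crossing time, which is of order $\sqrt N$.

Equation (10) gives $C_{sp}=C_d$ for any patch with threefold symmetry. For a large disk, with $x=r/2R$,

$$C_{sp}=C_d=1-\frac{2x(1-x^2)^{3/2}}{\arccos x-x\sqrt{1-x^2}} ,\tag{13}$$

which decreases monotonically from $1$ to $-2$. For $C_d$, this is the rotating-disk function of Ref. [6] in compact form. For $C_{sp}$, it differs from the U-shaped curve obtained there by numerical integration. That curve describes a disk whose center is at rest. In a cold flock translation dominates, and the speed fluctuation is linear in the position.

These results concern $T\to0$. The last one holds for liquid droplets as well.

**Result 4.** *Add to Eq. (1) a confining term that depends only on $\mathcal I=\sum|\mathbf r_i-\mathbf r_G|^2$ and makes the Gibbs state at $\mathbf P=0$, $L=0$ normalizable. For all $N\geq2$, $K$, $T$ and $t$,*

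$$\frac{\langle S(t)S(0)\rangle}{\langle S^2\rangle}\ \ge\ 1-\frac{K^2t^2}{2}\,\frac{\langle1-m^2\rangle}{\langle\mathcal I/(N+\mathcal I)\rangle}.\tag{14}$$

For $\mathcal I\gg N$, the mean spin angular velocity $S/N$ thus has a memory time at least of order $1/(K\sqrt{\langle1-m^2\rangle})$. Polarization alone guarantees a long memory, whether or not the droplet is rigid.

For birds, the main lesson is kinematic. Both sides of the debate [6,7] used the upturn of $C_{sp}$ at large distance as a signature of rigid rotation. Equation (13) shows that a polarized rotating disk has no upturn, so this feature does not test for rotation. The other objections of Ref. [7] are unaffected.

Results 1–3 are proved at fixed $N$, in vacuum, with errors that are not uniform in $N$. I have run no simulations, and I do not claim that the runs of Ref. [6] lie in this regime. In particular, Eq. (13) does not account for the U shape measured there. The probability $P_{\rm lock}$ may also be small for symmetric droplets at weak coupling. At fixed $T$, energy exchange between modes should eventually unlock the heading, and finding the time at which diffusion then sets in is an open problem.

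---

# Supplementary Information

## I. Ground States and Reduced Hamiltonian

The pair potential $U-J$ of aligned spins has its minimum at $r=d$, with curvature 4. Since $\sqrt3\,d>1$, only nearest neighbors interact. A patch is therefore stress free, the energy is smooth near it, and

$$\mathbf X\cdot D\mathbf X=4\sum_{\rm bonds}\big[\hat{\mathbf d}_{ik}\cdot(\mathbf X_i-\mathbf X_k)\big]^2,$$

where $\hat{\mathbf d}_{ik}$ is the bond direction. Every bond belongs to a triangle, and all triangles are connected through shared edges. Hence only rigid motions lie in the kernel of $D$.

Let $\mathbf x_i=\mathbf r_i-\mathbf r_G$, and let $V$ be the pair energy in Eq. (1). Eliminating $\mathbf r_G$ at $\mathbf P=0$ gives the Lagrangian

$$\mathcal L=\tfrac12\sum(\dot{\mathbf x}_i^2+\dot\theta_i^2)+K\sum\dot{\mathbf x}_i\cdot\mathbf s_i-V-\tfrac12NK^2m^2 .$$

Write $\mathbf x_i=R_\varphi(\mathbf a_i+\mathbf w_i)$ and $\theta_i=\theta+\eta_i$, where $R_\varphi$ is a rotation. Impose $\sum\eta_i=0$ and the Eckart conditions $\sum\mathbf w_i=0$, $\sum\mathbf a_i\times\mathbf w_i=0$ [13]. Let $Q$ be the orthogonal projector on such fields $\mathbf w$.

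We have $Nm^2=N-\sum\eta_i^2+\dots$ and $\mathbf a_i^\perp\cdot\mathbf n=b_i$. To second order in $\mathbf w$, $\eta$ and the velocities, and up to a constant,

$$\mathcal L=\tfrac12\big(I\dot\varphi^2+N\dot\theta^2+\dot{\mathbf w}^2+\dot\eta^2\big)+K\dot\varphi\,b\cdot\eta+K\sum\eta_i\,\mathbf n\cdot\dot{\mathbf w}_i-\tfrac12\mathbf w\cdot D\mathbf w-\tfrac12\eta\cdot A\eta .\tag{S1}$$

In the coordinates $(\varphi,\psi)$, the angle $\varphi$ is cyclic, with momentum $L=0$. The momentum of $\psi$ is exactly $S=N\dot\theta$. Let $y=(\mathbf w,\eta,\mathbf p_w,p_\eta)$. Measured from its minimum, the reduced Hamiltonian is $H_2+O(|(S,y)|^3)$, where

$$H_2=\frac{S^2}{2N}+\frac{(S+Kb\cdot\eta)^2}{2I}+\tfrac12|\mathbf p_w-KQ(\eta\mathbf n)|^2+\tfrac12p_\eta^2+\tfrac12\mathbf w\cdot D\mathbf w+\tfrac12\eta\cdot A\eta .\tag{S2}$$

By Eq. (2), $H_2$ is positive definite in $(S,y)$, uniformly in $\psi$. The energy well is the component of $\{\mathcal H<\mathcal H_{\min}+\Delta\}$ containing $S=y=0$, with $\Delta$ small and fixed. Energy conservation keeps $(S,y)=O(\epsilon)$ for all times if this holds initially.

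At fixed $S$, the minimum of $H_2$ lies at

$$\eta=-KSA^{-1}b/I_K,\qquad \mathbf p_w=KQ(\eta\mathbf n),\qquad \mathbf w=0,\qquad p_\eta=0 .$$

Denote this point by $y=Sc(\psi)$. There $(S+Kb\cdot\eta)/I=S/I_K$, and

$$H_2=\tfrac12\mu S^2+\tfrac12(y-Sc)\cdot B(\psi)(y-Sc),\tag{S3}$$

with $B$ positive definite and analytic in $\psi$. Setting $\mathbf X=\varphi\,\mathbf a^\perp+\mathbf w$ in Eq. (S1), at frozen $\psi$, gives Eq. (3). The $\nu_\alpha$ are therefore the normal frequencies of $B$, and the cyclic angle supplies the one remaining zero frequency of Eq. (3).

## II. Normal Form and Thermal Initial Conditions

Let $\mathbb J$ be the symplectic matrix of $y$. I make two canonical transformations.

The first is the time-one flow of the Hamiltonian $S\,g(\psi)\cdot y$, with $\mathbb Jg=c$. It changes $\psi$ by $O(\epsilon)$, $S$ by $O(\epsilon^2)$, and $y$ by $Sc+O(\epsilon^2)$. This removes the shift in Eq. (S3).

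The second diagonalizes $B$. It uses Rellich's theorem [14]: a Hermitian matrix that is analytic in one real parameter has eigenvalues and an orthonormal eigenbasis that are analytic in that parameter, even at crossings.

Apply this to $iB^{1/2}\mathbb JB^{1/2}$, whose eigenvalues are $\pm\nu_\alpha$. The real and imaginary parts of the eigenvectors form an analytic orthogonal matrix $O$ with $O^{\mathsf T}B^{1/2}\mathbb JB^{1/2}O=\nu\mathbb J$. Here $\nu$ is diagonal and lists each frequency twice. Then $\Gamma=B^{-1/2}O\nu^{1/2}$ is symplectic and $\Gamma^{\mathsf T}B\Gamma=\nu$. The substitution $y\to\Gamma(\psi)y$ is canonical once $S$ is shifted by a quadratic form in $y$.

Write the new momentum as $\epsilon\sigma$ and the complex mode amplitudes as $\epsilon z_\alpha$. Then

$$\mathcal H/\epsilon^2=\tfrac12\mu(\psi)\sigma^2+\sum\nu_\alpha(\psi)|z_\alpha|^2+\epsilon H_3+O(\epsilon^2),\tag{S4}$$

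where $H_3$ is a real cubic polynomial in $(\sigma,z,\bar z)$ with coefficients smooth in $\psi$. The new $\psi$ and $\sigma$ differ from the old $\psi$ and $S/\epsilon$ by $O(\epsilon)$.

The shift $\psi\to\psi+\pi$ is undone in Eq. (3) by $\eta\to-\eta$. It therefore permutes the analytic branches $\nu_\alpha$, which have a common period $q\pi$ for some integer $q$.

The rescaled Gibbs density converges pointwise and is dominated by a Gaussian. It thus converges in total variation to a density proportional to $\exp(-\frac12\mu\sigma^2-\sum\nu_\alpha|z_\alpha|^2)$. With $j_\alpha=|z_\alpha(0)|^2$, this gives the conditional laws in Result 1.

For the law of $\psi_0$, integrate $e^{-H_2}$ in the form (S2). The integrals over $\mathbf p_w$, $p_\eta$ and $\mathbf w$ do not depend on $\psi$. The integral over $S$ leaves $\exp[-K^2(b\cdot\eta)^2/2(N+I)]$. The integral over $\eta$ then gives

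$$\det\!\Big[A+\frac{K^2bb^{\mathsf T}}{N+I}\Big]^{-1/2}\propto(N+I_K)^{-1/2}.$$

By dominated convergence, it now suffices to prove Results 1 and 3 for almost every fixed value of $(\psi_0,\sigma_0,z(0))$.

## III. Slow Dynamics

Fix such a value, and let $E=\frac12\mu(\psi_0)\sigma_0^2+W(\psi_0)$. The variables $\sigma$ and $z$ stay bounded. Constants below are uniform while $\psi$ remains in a fixed compact interval, as it does for bounded $\tilde t$.

Define the instantaneous potential $W_{\tilde t}(\chi)=\sum|z_\alpha(\tilde t)|^2\nu_\alpha(\chi)$, with $\chi$ a free parameter. Hamilton's equations are

$$\frac{d\psi}{d\tilde t}=\mu\sigma+O(\epsilon),\qquad \frac{d\sigma}{d\tilde t}=-\tfrac12\mu'\sigma^2-W_{\tilde t}'(\psi)+O(\epsilon),\tag{S5}$$

$$\frac{dz_\alpha}{d\tilde t}=-\frac{i\nu_\alpha(\psi)}{\epsilon}z_\alpha-i\frac{\partial H_3}{\partial\bar z_\alpha}+O(\epsilon).$$

We must show that $W_{\tilde t}$ stays close to $W$.

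Split $H_3$ into monomials $M=h(\psi)\,\sigma^l\prod z_\alpha^{k_\alpha}\bar z_\alpha^{k'_\alpha}$, and put $\delta_M=\sum(k_\alpha-k'_\alpha)\nu_\alpha$. Then

$$\partial_{\tilde t}W_{\tilde t}(\chi)=i\sum_M\delta_M(\chi)\,M+O(\epsilon),\qquad \frac{dM}{d\tilde t}=-\frac{i\delta_M(\psi)}{\epsilon}M+O(1).\tag{S6}$$

The first equation may be differentiated in $\chi$.

Monomials with $\delta_M\equiv0$ drop out of that equation. They may exchange action between modes, but they do not change the potential. Every other $\delta_M$ is analytic, so it has finitely many zeros in the interval, of order at most some $\ell$. Call these zeros resonant angles.

Assume that $W\neq E$ at every resonant angle. This excludes only countably many values of $\sigma_0$. Choose $\kappa>0$ and disjoint intervals around the resonant angles on which $|W-E|\ge2\kappa$.

Suppose that $\sup|W_{\tilde t}-W|\le\kappa$ up to the time considered. Energy conservation reads

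$$\tfrac12\mu\sigma^2+W_{\tilde t}(\psi)=E+O(\epsilon).$$

Each of these intervals is therefore either inaccessible or crossed with $|d\psi/d\tilde t|$ bounded below. The speed is also bounded above, so there are $O(1+\tilde t)$ crossings. The time spent within a small distance $2\rho$ of the resonant angles is thus $O((1+\tilde t)\rho)$.

Let $f(\psi)$ be a smooth cutoff that vanishes within $\rho$ of these angles, equals 1 beyond $2\rho$, and has $f'=O(1/\rho)$. Both $f/\delta_M$ and its derivative are $O(\rho^{-\ell-1})$. The second equation in (S6) and an integration by parts give

$$\int M\,d\tilde t=\int(1-f)M\,d\tilde t+i\epsilon\int\frac f{\delta_M}\Big[\frac{dM}{d\tilde t}+O(1)\Big]d\tilde t=O\big((1+\tilde t)(\rho+\epsilon\rho^{-\ell-1})\big).$$

Taking $\rho=\epsilon^\gamma$, with $\gamma=1/(\ell+2)$, yields

$$\|W_{\tilde t}-W\|_{C^1}=O\big((1+\tilde t)\,\epsilon^\gamma\big).\tag{S7}$$

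By continuity, the supposition then holds for $\tilde t$ up to a small multiple of $\epsilon^{-\gamma}$, as long as $\psi$ stays in the compact interval.

Gronwall's inequality applied to Eq. (S5) now gives convergence to the flow of $H_{\rm eff}$. Equation (6) follows from $\dot\theta=S/N$, $\varphi=\theta-\psi$ and $\mathbf m=(\cos\theta,\sin\theta)+O(\epsilon^2)$. This proves Result 1.

## IV. Locked and Circling Droplets

Let $N_k$ be the number of sites with $k$ neighbors. The key step is the identity

$$\frac1{2\pi}\int_0^{2\pi}e^{-6i\psi}\sum_\alpha\nu_\alpha(\psi)^{12}\,d\psi=4K^6\,(2N_3+N_4+3N_5+6N_6).\tag{S8}$$

Let $\mathsf n$ be the map $\eta\mapsto(\eta_i\mathbf n)_i$, and let $D_k=\mathsf n^{\mathsf T}D^k\mathsf n$. Insert a time dependence $e^{i\nu t}$ in Eq. (3) and eliminate $\mathbf X$. For large $\nu$, with determinants taken on fields of zero mean,

$$\nu^2\prod_\alpha(\nu^2-\nu_\alpha^2)=\nu^{2(N-1)}\det(\nu^2-D)\,\det\Big(1-\frac\Lambda{\nu^2}-K^2\sum_{k\ge1}\frac{D_k}{\nu^{2k+2}}\Big).$$

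Take logarithms and compare the coefficients of $\nu^{-12}$. On the left, the coefficient is $-\frac16\sum\nu_\alpha^{12}$.

On the right, each $D_k$ contains only the harmonics $1$ and $e^{\pm2i\psi}$, and comes with a power $\nu^{-4}$ or smaller. The harmonic $e^{6i\psi}$ therefore arises only from the term $-\frac13K^6\operatorname{tr}D_1^3$.

A bond at angle $\beta$ enters $D_1$ as in a graph Laplacian, with weight $4\sin^2(\psi-\beta)$. The coefficient of $e^{2i\psi}$ in $D_1$ is thus $-\mathcal C$, where $\mathcal C$ is the Laplacian with weights $e^{-2i\beta}$. So the left side of Eq. (S8) equals $-2K^6\operatorname{tr}\mathcal C^3$.

These weights are the three cube roots of unity, and their product around any triangle is 1. Let $c_i$ be the sum of the weights at site $i$, and $t_i$ the number of triangles there. The square of each weight is its complex conjugate, so

$$\operatorname{tr}\mathcal C^3=\sum_i\big(c_i^3+3|c_i|^2-2t_i\big).$$

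For a site with $k$ consecutive neighbors, the terms are:

| $k$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $c_i^3$ | −1 | 0 | 1 | −1 | 0 |
| $t_i$ | 1 | 2 | 3 | 4 | 6 |
| contribution | 0 | −4 | −2 | −6 | −12 |

This proves Eq. (S8). Its right side is positive, because only a single triangle has $k=2$ at every site. Hence some $\nu_\alpha$ is not constant, and $W$ is constant only on a proper linear subspace of the actions.

Almost surely, $E$ is not a critical value of $W$. If $E<\max W$, then $\psi$ oscillates periodically. By Eq. (6),

$$\frac{d\theta}{d\psi}=\frac{I_K}{N+I_K}\in(0,1),\tag{S9}$$

so $\theta$ and $\varphi$ are functions of $\psi$ and are periodic too. Since $\sqrt\mu\,\sigma_0$ is a standard Gaussian, Eq. (9) follows.

Initial data near a minimum of $W$, with small $\sigma_0$, have positive probability. For them the swing of $\theta$ is less than $\pi$. The velocity then stays in an open half-plane, and its mean is nonzero.

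This flight also outlasts the time scale of Result 1. The angle $\psi$ is confined by Eq. (S7) and energy conservation, and the integrated form of Eq. (S9) holds up to $O(\epsilon(1+\tilde t))$. So the flight lasts at least until a time $t$ of order $T^{-(1+\gamma)/2}$.

If $E>\max W$, then $\sigma$ keeps its sign, and $\theta$ and $\varphi$ wind in opposite directions. Let $I_\pm$ be the extreme values of $I_K$. Integrating Eq. (S9) over the period $q\pi$ shows that the heading turns by

$$q\pi\Big[1-\frac N{\sqrt{(N+I_+)(N+I_-)}}\Big]$$

per period. Successive arcs of the trajectory are related by a fixed rigid motion with this rotation angle. The trajectory is bounded unless that angle is a multiple of $2\pi$.

Finally, $\sigma$ is constant along an orbit only if $W+\frac12\mu\sigma_0^2$ is constant or the orbit is an equilibrium. Both events have probability zero. This proves Result 2.

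## V. Correlations at Long and at Fixed Lags

Let $\Delta\varphi=\varphi(\tau)-\varphi(0)$, and let $\bar\varphi$ be the mean of the two angles. Since $\mathbf w=O(\epsilon)$,

$$\mathbf u_i^\star=2\sin(\Delta\varphi/2)\,R_{\bar\varphi}\mathbf a_i^\perp+O(\epsilon).\tag{S10}$$

I first show that, for almost all initial data in case (a), $|\sin(\Delta\varphi/2)|$ is of exact order $\epsilon\tau$ and $|\mathbf u_G|$ is of exact order $\tau$.

If $\epsilon\tau\to0$, Eq. (S5) gives

$$\Delta\varphi=-\epsilon\tau\,\sigma_0/I_K(\psi_0)+O(\epsilon+\epsilon^2\tau^2).$$

The heading barely changes, so $|\mathbf u_G|\sim K\tau$.

If $\epsilon\tau$ has a positive limit, Result 1 applies. The limits of $\sin(\Delta\varphi/2)$ and of $\epsilon\mathbf u_G$ are analytic functions of $(\sigma_0,j)$. Neither vanishes at $j=0$ for small $\sigma_0\ne0$, so both are nonzero almost everywhere.

As $\tau\to\infty$, the first term of Eq. (S10) therefore dominates, which gives $C_d$. Moreover $|\mathbf u_i^\star|/|\mathbf u_G|=O(\epsilon)$. With $\hat{\mathbf u}=\mathbf u_G/|\mathbf u_G|$,

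$$|\mathbf u_i|=|\mathbf u_G|+\hat{\mathbf u}\cdot\mathbf u_i^\star+O(\epsilon|\mathbf u_i^\star|).$$

To leading order, the speed fluctuation is thus $2\sin(\Delta\varphi/2)\,\mathbf k\cdot\mathbf a_i$, with $\mathbf k=-(R_{-\bar\varphi}\hat{\mathbf u})^\perp$. This gives $C_{sp}$. When $\epsilon\tau\to0$ we have $R_{-\bar\varphi}\hat{\mathbf u}\to-\mathbf e$, so $\mathbf k\to\mathbf n$. Under threefold symmetry, the symmetric matrix $G(r)$ is a multiple of the identity, and the two correlations agree.

At fixed $\tau$, both $\psi$ and $\sigma$ are constant in the limit, and $y/\epsilon-\sigma_0c$ follows the linear flow of $B$. Let $\tilde\eta$ be its spin component. The relation $I\dot\varphi=-S-Kb\cdot\eta+O(\epsilon^2)$ becomes

$$\dot\varphi/\epsilon\to\Omega-Kb\cdot\tilde\eta/I,\qquad \Omega=-\sigma_0/I_K .$$

The last term of $\dot\varphi/\epsilon$ is a sum of modes of nonzero frequency, so it has a stationary primitive $\tilde\varphi$. This gives Eq. (11), with $\boldsymbol\xi_i=\mathbf w_i/\epsilon+\tilde\varphi\,\mathbf a_i^\perp$ and $\langle\Omega^2\rangle=1/(\mu I_K^2)$.

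The two parts of $\boldsymbol\xi$ are orthogonal by the Eckart conditions. By Eq. (S2), $\mathbf w/\epsilon$ has covariance $D^{-1}$ on the range of $Q$. The average over lags of $\sum\langle|\boldsymbol\xi_i(\tau)-\boldsymbol\xi_i(0)|^2\rangle$ is $2\sum\langle\boldsymbol\xi_i^2\rangle$. Therefore

$$\tau_*^2=\frac{2\sum\langle\boldsymbol\xi_i^2\rangle}{I\langle\Omega^2\rangle}\ \ge\ \frac{2I}{N}\operatorname{tr}D^{-1}.$$

There are at most $3N$ bonds, so $\operatorname{tr}D\le24N$. The Cauchy–Schwarz inequality gives $\operatorname{tr}D^{-1}\ge(2N-3)^2/24N$.

Each site occupies a cell of area $v=\sqrt3d^2/2$, and a disk minimizes the second moment at fixed area. Hence $I\ge vN^2/2\pi-O(N)$. It follows that $\tau_*\ge N\sqrt{v/6\pi}-O(1)$, which is Eq. (12).

## VI. Two Calculations for a Disk

Let $N\to\infty$ and then let the bin width, in units of $R$, tend to zero. Averages over sites become integrals over the unit disk, and $G$ becomes isotropic.

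For two points at separation $2x$, the midpoint $\mathbf c$ is uniform in a lens, and $\mathbf a_1\cdot\mathbf a_2=\mathbf c^2-x^2$. Half of the lens is a translate of the cap $\{|\mathbf y|\le1,\ y_1\ge x\}$, on which $\mathbf c^2-x^2=\mathbf y^2-2xy_1$.

Put $h=\sqrt{1-x^2}$. The cap has area $\mathcal A=\arccos x-xh$ and moments

$$\int y_1=\tfrac23h^3,\qquad \int\mathbf y^2=\tfrac12\mathcal A+\tfrac13xh^3 .$$

The mean of $\mathbf a_1\cdot\mathbf a_2$ is therefore $\frac12-xh^3/\mathcal A$. Dividing by its value $\frac12$ at $x=0$ gives Eq. (13).

The derivative of $xh^3/\mathcal A$ has the sign of $(1-4x^2)\mathcal A+2xh^3$. This is positive for $0<x<1$, because $x\mathcal A\le\int y_1=\frac23h^3$. So Eq. (13) is monotonic.

Equation (8) is a continuum evaluation and is not used in any proof. In polar coordinates $(r,\beta)$, the Neumann solution of $(-c_s^2\nabla^2-K^2)\eta=r\cos\beta$ is

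$$\eta=\frac{\cos\beta}{K^2}\Big[\frac{R\,\mathsf J_1(zr/R)}{z\,\mathsf J_1'(z)}-r\Big].$$

Multiplying by $K^2r\cos\beta$ and integrating over the disk gives $\pi R^4[\mathsf J_2(z)/z^2\mathsf J_1'(z)-\frac14]$. Dividing by $\int r^2=\pi R^4/2$ and adding 1 gives Eq. (8).

## VII. Sum Rule at Finite Temperature

Rotate all spins by an angle $\vartheta$, at fixed positions and canonical momenta. This preserves phase-space volume, $\mathbf P$ and $L$, and we have $\dot S=-\partial_\vartheta\mathcal H$. An integration by parts in the Gibbs state gives

$$\langle\dot S^2\rangle=T\langle\partial_\vartheta^2\mathcal H\rangle=TK\Big\langle\sum\mathbf p_i\cdot\mathbf s_i\Big\rangle .$$

At $\mathbf P=0$, the momenta are $\mathbf p_i=\dot{\mathbf x}_i+K(\mathbf s_i-\mathbf m)$.

Given the positions and spins, the velocities are independent Gaussians of variance $T$, conditioned on

$$\sum\dot{\mathbf x}_i=0,\qquad S+\sum\mathbf x_i\times\dot{\mathbf x}_i=-KY,\qquad Y=\sum\mathbf x_i\times\mathbf s_i .$$

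The conditional mean of $\dot{\mathbf x}_i$ is then $-KY\mathbf x_i^\perp/(N+\mathcal I)$. The conditional variance of $S$ is $TN\mathcal I/(N+\mathcal I)$. Hence

$$\langle\dot S^2\rangle=TK^2\Big\langle N(1-m^2)-\frac{Y^2}{N+\mathcal I}\Big\rangle,\qquad \langle S^2\rangle\ge TN\Big\langle\frac{\mathcal I}{N+\mathcal I}\Big\rangle .$$

Stationarity and the Cauchy–Schwarz inequality give

$$\langle S^2\rangle-\langle S(t)S(0)\rangle=\tfrac12\big\langle[S(t)-S(0)]^2\big\rangle\le\tfrac12t^2\langle\dot S^2\rangle .$$

Combining these relations proves Result 4.
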